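\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=red]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\newcommand{\Lip}{\norm{L(h)}_\infty}
\newcommand{\tOmega}{\widetilde{\Omega}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tY}{\widetilde{Y}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bI}{\mathbf{I}}
\DeclareMathOperator{\diag}{diag}

\title[On approximating the Curie--Weiss--Potts model]{On approximating the Curie--Weiss--Potts model without Glauber dynamics}
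\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of He and Lok that the Curie--Weiss--Potts model on $N$ vertices, conditioned to lie near an equilibrium macrostate, is within Wasserstein distance $O(\sqrt{N})$ of i.i.d.\ spins conditioned in the same way. The original proof combines Stein's method with a mixing time estimate for a restricted Glauber dynamics. Ours involves no Markov chain: symmetry reduces the problem to the second moment of the colour proportions, which we bound by conditioning on all spins but one. The argument is self-contained, gives an explicit constant valid for every $N$, and also applies to metastable states. The high-temperature theorem and the asymptotically optimal constant follow from it.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

The Curie--Weiss--Potts model is the ferromagnetic Potts model on the complete graph, and a standard example of a spin system with a first-order phase transition~\cite{Wu82}. Fix a number of colours $q \geq 3$ and an \emph{inverse temperature} $\beta > 0$. A \emph{configuration} is an element $\sigma$ of $\Omega := [q]^N$, and its \emph{vector of proportions} is
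\[
    S(\sigma) := \frac{1}{N} \sum_{v=1}^N e_{\sigma(v)},
\]
where $e_1, \ldots, e_q$ is the standard basis of $\reals^q$. The \emph{Gibbs measure} is
\[
    \mu(\sigma) := Z^{-1} \exp\left( \beta N \norm{S(\sigma)}_2^2 \right),
\]
where $Z$ is the normalising constant.

Since any two spins interact only weakly, one expects the spins to be nearly independent once the phase of the system is specified. He and Lok~\cite{HL24} made this precise by showing that, within each phase, the model can be coupled with independent spins so that only $O(\sqrt{N})$ vertices disagree on average. They use Stein's method for stationary distributions, following~\cite{RR19, BN19}. To control the solution of the Stein equation, they prove hitting time estimates for the Glauber dynamics restricted to a phase, construct a coupling that contracts away from the boundary, and bound the worst-case mixing time.

In this paper, we prove their approximation theorem (Theorem~\ref{thm:low}) directly, in three steps:
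\begin{enumerate}[label=(\arabic*)]
    \item Both measures are invariant under permutations of the vertices, so it is enough to compare their vectors of proportions (Lemma~\ref{lem:symmetry}).
    \item Every local minimum of the free energy is non-degenerate, as one sees from a third derivative (Lemma~\ref{lem:stability}).
    \item Conditioning on all spins but one bounds the mean squared distance of the proportions from the minimiser by a fraction of itself plus $3/N$ (Lemma~\ref{lem:moment}).
\end{enumerate}
These steps use only calculus and elementary probability. In particular, they need no formula for the equilibrium macrostates. The mixing time bound~\cite[Theorem~1.5]{HL24} is neither used nor reproved.

We fix some notation before stating the results. Coordinates of vectors in $\reals^q$ are written as subscripts, $\mathcal{S}$ is the probability simplex, and $\hat{e} := (1/q, \ldots, 1/q)$. For a real function $h$ defined on a subset of $\Omega$, we write $\Lip$ for the maximum of $|h(\sigma) - h(\tau)|$ over pairs $\sigma, \tau$ in that subset which differ in at most one vertex. This is no larger than the Lipschitz constant of $h$ for the Hamming distance, so our results also bound the corresponding Wasserstein distance $d_W$.

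\subsection{Curie--Weiss--Potts model}

The phases of the model are described by the free energy function\footnote{The definition of $G_\beta$ in~\cite{HL24} is printed with a minus sign in the exponent. The plus sign is the one that agrees with~\cite{EW90}, and with the gradient and the minimisers used in~\cite[Section~4]{HL24}.}
\[
    G_\beta(s) := \beta \norm{s}_2^2 - \log \sum_{k=1}^q e^{2 \beta s_k}, \quad s \in \reals^q.
\]
Its global minimisers are the \emph{equilibrium macrostates}, and its other local minimisers are the \emph{metastable states}. All of them are probability vectors with positive entries (see~\eqref{eq:fixed_point}). By~\cite[Theorem~2.1]{EW90}, there are at most $q+1$ equilibrium macrostates, and $\hat{e}$ is the only one when $\beta$ is below the critical value $\beta_c := (q-1)\log(q-1)/(q-2)$. The results of~\cite{HL24} are divided at the spinodal point $\beta_s < \beta_c$ (see~\cite{CDL+12}), which is the threshold below which the equation
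\begin{equation} \label{eq:spinodal}
    a = \left( 1 + (q-1) e^{2\beta (1 - qa)/(q-1)} \right)^{-1}
\end{equation}
has no solution $a \in (1/q, 1)$.

\subsubsection*{High-temperature regime}
When there is a single phase, no conditioning is needed. The following result contains~\cite[Theorem~1.3]{HL24}, which assumes $\beta < \beta_s$, and~\cite[Proposition~4.1]{HL24}, which treats $\beta_s \leq \beta < \beta_c$.

\begin{theorem} \label{thm:high}
Let $\beta < \beta_c$, let $X \sim \mu$, and let $Y$ be uniform on $\Omega$. There is a constant $\theta^* = \theta^*(\beta, q)$ such that, for all $N$ and all $h: \Omega \to \reals$,
\[
    |\E h(X) - \E h(Y)| \leq \Lip \, \theta^* \sqrt{N}.
\]
\end{theorem}

\subsubsection*{Low-temperature regime}
Given a local minimiser $x$ of $G_\beta$, let $\nu$ be the law of $N$ independent spins with distribution $x$. For $r > 0$, put
\[
    \tOmega(x, r) := \{ \sigma \in \Omega : \norm{S(\sigma) - x}_2 \leq r \}, \quad
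    \tilde{\mu} := \mu(\, \cdot \mid \tOmega(x, r)), \quad
    \tilde{\nu} := \nu(\, \cdot \mid \tOmega(x, r)).
\]
Whenever these measures appear, $\tOmega(x, r)$ is understood to be non-empty. Finally, let $\theta$ be the largest eigenvalue of the positive semidefinite matrix
\[
    \bJ := 2 \beta \left( \diag(x) - x x^{\top} \right).
\]

\begin{theorem} \label{thm:low}
Let $\beta > 0$, and let $x$ be a local minimiser of $G_\beta$. Then $\theta < 1$, and there is a constant $r_0 = r_0(x, \beta, q) > 0$ with the following property. If $0 < r \leq r_0$, $\tX \sim \tilde{\mu}$ and $\tY \sim \tilde{\nu}$, then for all $N$ and all $h: \tOmega(x, r) \to \reals$,
\[
    |\E h(\tX) - \E h(\tY)| \leq \Lip \, \theta^* \sqrt{N},
    \quad \text{where} \quad \theta^* := 2 \sqrt{\frac{q}{1 - \theta}}.
\]
\end{theorem}

The main theorem of He and Lok~\cite[Theorem~1.4]{HL24} is the case in which $\beta \geq \beta_s$ and $x$ is a global minimiser. As there are finitely many such $x$, the constants in that case can be taken to depend on $\beta$ and $q$ only.

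\begin{remark}[Optimality]
The order $\sqrt{N}$ cannot be improved, as observed in~\cite[Remark~1.2]{HL24}. As for the constant, \cite[Remark~4.1]{HL24} gives $4q\theta/(1-\theta) + o(1)$ as $N \to \infty$, with the same $\theta$ as here. Proposition~\ref{prop:sharp} identifies the limit of the best constant, and shows that it is positive and at most $\sqrt{q}\, \theta / (4(1-\theta))$.
\end{remark}

\subsection{Related works}

\subsubsection*{Limit theorems and entropy bounds}
Ellis and Wang~\cite{EW90} proved central limit theorems for the proportions, with and without conditioning, and Eichelsbacher and Martschink~\cite{EM15} obtained rates of convergence. Both papers control the fluctuations through the Hubbard--Stratonovich transform. When the free energy has a unique, non-degenerate minimiser, the relative entropy of $\mu$ with respect to $\nu$ is bounded in $N$~\cite{BZ99, JKL24}, so Marton's transportation inequality~\cite{Mar86} offers another route to Theorem~\ref{thm:high}. These approaches rest on Laplace asymptotics and need non-degeneracy as a separate input. Lemma~\ref{lem:moment} replaces the asymptotic analysis by one conditional expectation.

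\subsubsection*{The free energy landscape}
Non-degeneracy of the global minimisers is due to~\cite[Proposition~2.2]{EW90}, and a related eigenvalue bound is verified in~\cite[Appendix~A.3]{HL24} from their explicit description. A full account of the landscape is given by Lee~\cite{Lee21}. In Lemma~\ref{lem:stability}, the reduction to vectors of the form $(a, b, \ldots, b)$ is classical. The quantity $\log(q-1) - 2(q-2)/q$ at the end of its proof is the known value of the external field at which a degenerate minimum does occur; see~\cite[Section~1.1]{EM15}.

\subsubsection*{Couplings and single-spin arguments}
Koskinen and Lukkarinen~\cite{KL20} compared permutation-invariant mean-field ensembles by coupling configurations with different magnetisations. Lemma~\ref{lem:symmetry} uses the same idea, together with the exchange inequality for separable convex functions from discrete convex analysis~\cite{Mur03}. Removing one spin to obtain a self-bounding inequality is the basic step of the cavity method~\cite{Tal11}, and is close to Chatterjee's treatment of the Curie--Weiss model~\cite{Cha07}. Lemma~\ref{lem:moment} is also an equilibrium counterpart of the drift computation in the proof of~\cite[Lemma~4.5]{HL24}, from which we take the observation that restricting to a Euclidean ball can only push the proportions towards its centre. Our proof needs full permutation symmetry. Dynamical methods do not, and they apply to the Potts model on general graphs~\cite[Theorem~1.2]{HL24} and to exponential random graphs~\cite{RR19, Win26}.

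\subsection{Organisation}

Section~\ref{sec:prelim} records some elementary facts and the reduction to proportions. Section~\ref{sec:cwp} completes the proof of Theorem~\ref{thm:low}, and then derives Theorem~\ref{thm:high} and the optimal constant.

\section{Preliminaries} \label{sec:prelim}

\subsection{Conditional spin distributions} \label{sec:conditional}

For $s \in \reals^q$, let $g_\beta(s)$ be the probability vector whose $k$th coordinate is proportional to $e^{2 \beta s_k}$. Fix the first $N-1$ spins of $\sigma$, and let $m := N^{-1} \sum_{v < N} e_{\sigma(v)}$. Since $\beta N \norm{m + e_k/N}_2^2 - 2 \beta m_k$ does not depend on $k$, the conditional law of the last spin under $\mu$ is $g_\beta(m)$.

The same function appears in the gradient $\nabla G_\beta(s) = 2\beta (s - g_\beta(s))$, and its Jacobian matrix is $Dg_\beta = 2\beta(\diag(g_\beta) - g_\beta g_\beta^{\top})$. At a local minimiser $x$ of $G_\beta$, we therefore have
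\begin{equation} \label{eq:fixed_point}
    g_\beta(x) = x, \qquad Dg_\beta(x) = \bJ, \qquad \nabla^2 G_\beta(x) = 2\beta (\bI - \bJ).
\end{equation}

We will handle the restriction to $\tOmega(x, r)$ with the following fact. If $\xi$ is an integrable real random variable and $\mathbb{P}(\xi \leq c) > 0$, then
\begin{equation} \label{eq:truncation}
    \E[\xi \mid \xi \leq c] \leq \E \xi,
\end{equation}
because every discarded value exceeds every retained one.

\subsection{Comparing exchangeable distributions}

A random configuration is \emph{exchangeable} if its law is invariant under permutations of the vertices. Given its vector of proportions $s$, such a configuration is uniform on $\{ \sigma : S(\sigma) = s \}$. The measures $\mu$, $\nu$, $\tilde{\mu}$ and $\tilde{\nu}$ all have this invariance.

\begin{lemma} \label{lem:symmetry}
Let $x \in \mathcal{S}$ and $r > 0$. If $X$ and $Y$ are exchangeable random configurations in $\tOmega(x, r)$, then for any $h: \tOmega(x, r) \to \reals$ and any coupling of $S(X)$ and $S(Y)$,
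\[
    |\E h(X) - \E h(Y)| \leq \frac{N}{2} \Lip \, \E \norm{S(X) - S(Y)}_1.
\]
\end{lemma}

\begin{proof}
For $s$ in the set $B := S(\tOmega(x, r))$, let $\bar{h}(s)$ be the average of $h$ over $\{ \sigma : S(\sigma) = s \}$. Then $\E h(X) = \E \bar{h}(S(X))$, and likewise for $Y$. It suffices to show that $|\bar{h}(s) - \bar{h}(t)| \leq d \Lip$ for all $s, t \in B$, where $d$ is the integer $\frac{N}{2} \norm{s - t}_1$. We use induction on $d$, the case $d = 0$ being trivial. For $d \geq 1$, choose colours $i, j$ with $s_i > t_i$ and $s_j < t_j$, and put $\delta := (e_j - e_i)/N$.

If $d = 1$, then $t = s + \delta$. Take a uniform configuration with proportions $s$, and recolour a uniformly chosen vertex of colour $i$ with colour $j$. The result is exchangeable, and hence uniform among configurations with proportions $t$. Thus $|\bar{h}(s) - \bar{h}(t)| \leq \Lip$.

If $d \geq 2$, note that $s_i - t_i$ and $t_j - s_j$ are at least $1/N$. Hence $s + \delta$ and $t - \delta$ are vectors of proportions, and $\ip{\delta}{s - t} \leq -2/N^2 = -\norm{\delta}_2^2$. Expanding the squares gives
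\[
    \norm{s + \delta - x}_2^2 + \norm{t - \delta - x}_2^2 \leq \norm{s - x}_2^2 + \norm{t - x}_2^2 \leq 2r^2.
\]
So at least one of $s + \delta$ and $t - \delta$ lies in $B$. This point is one step from one of $s, t$ and $d - 1$ steps from the other, which completes the induction.
\end{proof}

\section{The Curie--Weiss--Potts model} \label{sec:cwp}

Throughout this section, $x$ is a local minimiser of $G_\beta$. We first show that it is non-degenerate. This is the only step in the proof of Theorem~\ref{thm:low} that uses $q \geq 3$.

\begin{lemma}[Non-degeneracy] \label{lem:stability}
We have $\theta < 1$.
\end{lemma}

\begin{proof}
The Hessian in~\eqref{eq:fixed_point} is positive semidefinite, so $\theta \leq 1$. Since $g_\beta(x) = x$, the function $\varphi(t) := \log t - 2\beta t$ takes the same value at all coordinates of $x$. It increases strictly up to $1/(2\beta)$ and decreases strictly afterwards. If two coordinates $x_i, x_j$ exceeded $1/(2\beta)$, they would be equal, and $e_i - e_j$ would be an eigenvector of $\bJ$ with eigenvalue $2 \beta x_i > 1$. So the $q - 1$ smallest coordinates are at most $1/(2\beta)$, and hence equal. After relabelling the colours,
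\begin{equation} \label{eq:shape}
    x = (a, b, \ldots, b) \quad \text{with} \quad a \geq 1/q \geq b > 0.
\end{equation}
The matrix $\bJ$ annihilates $\hat{e}$, and multiplies by $2 \beta b$ every vector orthogonal to both $\hat{e}$ and $e_1$. The remaining direction $w := e_1 - \hat{e}$ satisfies $\bJ w = 2 \beta a (e_1 - x) = 2 \beta q a b \, w$. As $qa \geq 1$, we get $\theta = 2 \beta q a b$.

Suppose that $\theta = 1$. Then $f(t) := G_\beta(x + tw)$ has a local minimum at $0$ with $f''(0) = 0$, which forces $f'''(0) = 0$. Using $g_\beta(x) = x$, we see that $f(t)$ is a quadratic polynomial minus $\log(1 - a + a e^{2 \beta t})$, so
\[
    f'''(0) = -(2\beta)^3 a (1 - a)(1 - 2a).
\]
Hence $a = 1/2$, $b = 1/(2(q-1))$ and $2\beta = 1/(qab) = 4(q-1)/q$. The equation $\varphi(a) = \varphi(b)$ now reads
\[
    \log(q - 1) - \frac{2(q-2)}{q} = 0.
\]
As a function of a real variable $q$, the left-hand side vanishes at $q = 2$ and has derivative $(q-2)^2 / (q^2 (q-1))$. It is therefore positive for $q \geq 3$, a contradiction.
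\end{proof}

Put $\kappa := (1 + \theta)/2 \in (\theta, 1)$. By~\eqref{eq:fixed_point}, $g_\beta(x + u) - x = \bJ u + o(\norm{u}_2)$ as $u \to 0$ in $\reals^q$. We may thus fix $r_0 = r_0(x, \beta, q) > 0$ such that
\begin{equation} \label{eq:inward}
    \ip{g_\beta(x + u) - x}{u} \leq \kappa \norm{u}_2^2 \quad \text{whenever} \quad \norm{u}_2 \leq 2 r_0.
\end{equation}

\subsection{Concentration of the vector of proportions}

The next lemma is the main step of the proof.

\begin{lemma} \label{lem:moment}
If $0 < r \leq r_0$ and $\tX \sim \tilde{\mu}$, then
\[
    \E \norm{S(\tX) - x}_2^2 \leq \frac{3}{(1 - \kappa) N} = \frac{6}{(1 - \theta) N}.
\]
\end{lemma}

\begin{proof}
The left-hand side is at most $r^2$, so we may assume that $r \geq 1/N$. Write $S := S(\tX)$, let $K := \tX(N)$ be the last spin, and let $\mathcal{F}$ be the $\sigma$-algebra generated by the other spins. The vector
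\[
    U := S - x - e_K / N
\]
is $\mathcal{F}$-measurable, satisfies $\norm{U}_2 \leq r + 1/N \leq 2 r_0$, and has all coordinates at least $-1$. Moreover,
\begin{equation} \label{eq:expand}
    \norm{S - x}_2^2 = \norm{U}_2^2 + \frac{2 U_K}{N} + \frac{1}{N^2}.
\end{equation}
So the constraint $\norm{S - x}_2 \leq r$ says exactly that $U_K \leq c$, for an $\mathcal{F}$-measurable threshold $c$. By Section~\ref{sec:conditional}, the law of $K$ given $\mathcal{F}$ is therefore $g_\beta(x + U)$ conditioned on $\{ k : U_k \leq c \}$, and~\eqref{eq:truncation} yields
\begin{equation} \label{eq:one_spin}
    \E[ \ip{e_K}{U} \mid \mathcal{F} ] = \E[U_K \mid \mathcal{F}] \leq \ip{g_\beta(x + U)}{U}.
\end{equation}
Now $S - x$ is the average of the vectors $e_{\tX(v)} - x$. Using exchangeability, then~\eqref{eq:one_spin} and~\eqref{eq:inward}, we obtain
\[
    \E \norm{S - x}_2^2
    = \E \ip{e_K - x}{S - x}
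    = \E \ip{e_K - x}{U} + \frac{1 - \E x_K}{N}
    \leq \kappa \, \E \norm{U}_2^2 + \frac{1}{N}.
\]
Finally, \eqref{eq:expand} and $U_K \geq -1$ give $\norm{U}_2^2 \leq \norm{S - x}_2^2 + 2/N$. Hence $\E \norm{S - x}_2^2 \leq \kappa \, \E \norm{S - x}_2^2 + 3/N$, and the claim follows by rearranging.
\end{proof}

\subsection{Approximation result in low-temperature regime}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
Lemma~\ref{lem:stability} shows that $\theta < 1$. Take $r_0$ from~\eqref{eq:inward}, and let $Y \sim \nu$. By~\eqref{eq:truncation} and the independence of the spins of $Y$,
\begin{equation} \label{eq:iid_moment}
    \E \norm{S(\tY) - x}_2^2 \leq \E \norm{S(Y) - x}_2^2 = \frac{1}{N} \sum_{k=1}^q x_k (1 - x_k) \leq \frac{1}{N}.
\end{equation}
Apply Lemma~\ref{lem:symmetry} with any coupling, followed by the triangle inequality and $\norm{\cdot}_1 \leq \sqrt{q} \norm{\cdot}_2$. Together with Jensen's inequality, Lemma~\ref{lem:moment} and~\eqref{eq:iid_moment}, this gives
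\begin{align}
    |\E h(\tX) - \E h(\tY)|
    &\leq \frac{N \sqrt{q}}{2} \Lip \left( \E \norm{S(\tX) - x}_2 + \E \norm{S(\tY) - x}_2 \right) \label{eq:assemble} \\
    &\leq \frac{\sqrt{qN}}{2} \Lip \left( \sqrt{\frac{6}{1 - \theta}} + 1 \right)
    \leq 2 \Lip \sqrt{\frac{qN}{1 - \theta}}, \nonumber
\end{align}
as required.
\end{proof}

\subsection{Approximation result in high-temperature regime}

To remove the conditioning, we use the standard counting bound from the method of types. For $s \in \reals^q$, let $\nu_s$ be the law of $N$ independent spins with distribution $g_\beta(s)$. Then $N^{-1} \log \nu_s(\sigma) = 2\beta \ip{s}{S(\sigma)} - \beta \norm{s}_2^2 + G_\beta(s)$, and completing the square gives
\begin{equation} \label{eq:tilt}
    Z \mu(\sigma) = e^{-N G_\beta(s)} \, e^{\beta N \norm{S(\sigma) - s}_2^2} \, \nu_s(\sigma).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:high}]
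Take $x = \hat{e}$, with $r_0$ as in~\eqref{eq:inward}. Since $\hat{e}$ is the only global minimiser and $\mathcal{S}$ is compact, there is a constant $c > 0$ such that $G_\beta(s) \geq G_\beta(\hat{e}) + c$ for all $s \in \mathcal{S}$ with $\norm{s - \hat{e}}_2 \geq r_0$.

Summing~\eqref{eq:tilt} over $\Omega$ with $s = \hat{e}$ shows that $Z \geq e^{-N G_\beta(\hat{e})}$. Summing it over $\{ \sigma : S(\sigma) = s \}$ shows that $Z \mu(S = s) \leq e^{-N G_\beta(s)}$. Hence $\mu(S = s) \leq e^{-cN}$ whenever $\norm{s - \hat{e}}_2 > r_0$. The vector $S$ takes at most $(N+1)^q$ values, all within Euclidean distance $1$ of $\hat{e}$. Using Lemma~\ref{lem:moment} for the contribution of $\tOmega(\hat{e}, r_0)$, we find that
\begin{equation} \label{eq:high_moment}
    \E \norm{S(X) - \hat{e}}_2^2 \leq \frac{6}{(1 - \theta) N} + (N+1)^q e^{-cN} \leq \frac{C}{N}
\end{equation}
for some $C = C(\beta, q)$. Since $\Omega = \tOmega(\hat{e}, 1)$, Lemma~\ref{lem:symmetry} gives~\eqref{eq:assemble} with $X, Y$ in place of $\tX, \tY$. By~\eqref{eq:iid_moment} and~\eqref{eq:high_moment}, the theorem holds with $\theta^* = \sqrt{q} (\sqrt{C} + 1)/2$.
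\end{proof}

\begin{remark}
The uniqueness of the global minimiser, quoted from~\cite{EW90}, is the only outside fact in this proof. In the range $\beta < \beta_s$ of~\cite[Theorem~1.3]{HL24}, it also follows from the argument above. Indeed, $G_\beta$ tends to infinity at infinity, so it has a global minimiser. Any such point has the form~\eqref{eq:shape} up to relabelling, and $g_\beta(x) = x$ implies that $a$ solves~\eqref{eq:spinodal}. Hence $a = 1/q$.
\end{remark}

\subsection{The optimal constant}

We finish with a refinement that is not needed for either theorem. Let $\mathcal{W}$ denote the Wasserstein distance between the laws of two random vectors in $(\reals^q, \norm{\cdot}_1)$. We use two standard facts~\cite[Theorems~1.14 and~7.12]{Vil03}: this distance is the largest difference between the expectations of a $1$-Lipschitz function, and convergence in law with bounded second moments implies convergence in $\mathcal{W}$.

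\begin{proposition} \label{prop:sharp}
In the setting of Theorem~\ref{thm:low}, fix $r \in (0, r_0]$, and let $D_N$ be the supremum of $|\E h(\tX) - \E h(\tY)|$ over all $h$ with $\Lip \leq 1$. Let $\zeta$ be a centred normal vector with covariance matrix $\diag(x) - xx^{\top}$. Then $D_N = d_W(\tilde{\mu}, \tilde{\nu})$, and
\[
    0 < \lim_{N \to \infty} \frac{D_N}{\sqrt{N}} = \frac{1}{2} \mathcal{W}\left( (\bI - \bJ)^{-1/2} \zeta, \zeta \right) \leq \frac{\sqrt{q} \, \theta}{4 (1 - \theta)}.
\]
The same holds for $\mu$ and $\nu$ in the setting of Theorem~\ref{thm:high}, with $x = \hat{e}$ and $\theta = 2\beta/q$.
\end{proposition}

\begin{proof}
Let $W_X := \sqrt{N} (S(\tX) - x)$ and $W_Y := \sqrt{N} (S(\tY) - x)$. If $f$ is $1$-Lipschitz for $\norm{\cdot}_1$, then $\sigma \mapsto \frac{1}{2} \sqrt{N} f(\sqrt{N} (S(\sigma) - x))$ is $1$-Lipschitz for the Hamming distance. Together with Lemma~\ref{lem:symmetry}, this shows that
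\[
    \tfrac{1}{2} \sqrt{N} \, \mathcal{W}(W_X, W_Y) \leq d_W(\tilde{\mu}, \tilde{\nu}) \leq D_N \leq \tfrac{1}{2} \sqrt{N} \, \mathcal{W}(W_X, W_Y),
\]
so equality holds throughout.

Since $\nu(\tOmega(x, r)) \to 1$, the central limit theorem shows that $W_Y \to \zeta$ in law. By~\eqref{eq:tilt} with $s = x$, the law of $W_X$ has density $c_N e^{\beta \norm{w}_2^2}$ with respect to that of $W_Y$, where $c_N \in (0, 1]$. The laws of $W_X$ are tight by Lemma~\ref{lem:moment}. Testing against continuous functions of compact support, we see that every subsequential limit has density proportional to $e^{\beta \norm{w}_2^2}$ with respect to the law of $\zeta$. In an eigenbasis of $\bJ$, this density changes each variance $\lambda$ of $\zeta$ into $\lambda / (1 - 2\beta\lambda)$. Hence $W_X \to (\bI - \bJ)^{-1/2} \zeta$ in law, which for global minimisers is the central limit theorem of~\cite{EW90}.

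The second moments of $W_X$ and $W_Y$ are bounded, so both converge in $\mathcal{W}$, and the stated limit follows. It is positive because the two normal laws differ. Finally, $\E \norm{\zeta}_2^2 \leq 1$ gives
\[
    \mathcal{W}\left( (\bI - \bJ)^{-1/2} \zeta, \zeta \right)
    \leq \sqrt{q} \, \E \norm{(\bI - \bJ)^{-1/2} \zeta - \zeta}_2
    \leq \sqrt{q} \left( \frac{1}{\sqrt{1 - \theta}} - 1 \right)
    \leq \frac{\sqrt{q} \, \theta}{2 (1 - \theta)}.
\]
For $\mu$ and $\nu$, use~\eqref{eq:high_moment} in place of Lemma~\ref{lem:moment}.
\end{proof}

\end{document}
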